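\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\wcl}[1]{\overline{#1}^{\,w^*}}
\newcommand{\PD}{\mathrm{Pr}_X\mathrm{D}}
\newcommand{\PDD}{\mathrm{Pr}_{X^{**}}\mathrm{D}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Maximal monotonicity, quasi-reflexivity and a
       qualification condition in $X^{**}/X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a convex function on $X\times X^*$ and its conjugate both
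dominate the duality product. Marques Alves and Svaiter showed that such
a function determines a maximal monotone operator if the projection of
its domain on $X$ generates a closed subspace. We prove a more general
criterion, in which part or all of this condition is moved to the
quotient $X^{**}/X$. We then show that, for strong$\,\times\,$weak-star
lower semicontinuous functions, the word ``closed'' can be deleted from
their theorem if and only if $X$ is quasi-reflexive. In quasi-reflexive
spaces we also determine exactly which closed convex sets, taken as the
projection of the domain, guarantee maximality.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space, regarded as a subspace of
$X^{**}$, and $Q:X^{**}\to X^{**}/X$ is the quotient map. The space $X$
is \emph{quasi-reflexive} if $X^{**}/X$ has finite dimension. Points of
$Z:=X\times X^*$ are written $z=(z_1,z_2)$, and
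$\pi(z):=\inner{z_1}{z_2}$. An operator $T\subset Z$ is \emph{monotone}
if $\pi(z-z')\geq0$ for $z,z'\in T$, and \emph{maximal monotone} if in
addition it has no proper monotone extension. Put
\[
 \varphi_T(a):=\pi(a)-\inf_{z\in T}\pi(z-a),
\]
and let $\F_T$ be the family of convex lower semicontinuous (l.s.c.)
functions $h\geq\pi$ which equal $\pi$ on $T$. By a theorem of
Fitzpatrick~\cite{Fitz}, if $T$ is maximal monotone then $\varphi_T$ is
the least member of $\F_T$, and $T=\{h=\pi\}$ for each $h\in\F_T$.

The conjugate $h^*$ of a function $h$ on $Z$ is defined on
$X^*\times X^{**}$. Write $\J h(x,x^*):=h^*(x^*,x)$. For maximal monotone
$T$, the map $\J$ sends $\F_T$ into itself~\cite{BS02}, so every
$h\in\F_T$ has the following property:
\begin{equation}\label{eq:H}
 h\mbox{ is proper and convex},\qquad h\geq\pi,\qquad \J h\geq\pi .
\end{equation}
We are concerned with the converse. Given~\eqref{eq:H}, when is
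\[
 T_h:=\{z\in Z\;|\;\J h(z)=\pi(z)\}
\]
maximal monotone? Let $\mathrm D(h):=\{h<\infty\}$, let $\mathrm{Pr}$
denote coordinate projections, and let
$\cone A:=\{0\}\cup\bigcup_{\lambda>0}\lambda A$. Three answers are
known. The first is due to Burachik and Svaiter and the other two to
Marques Alves and Svaiter.

\begin{theorem}\label{th:known}
If $h$ satisfies~\eqref{eq:H}, then $T_h$ is maximal monotone in each of
these cases:
\begin{enumerate}
\item $X$ is reflexive \cite[Theorem 3.1]{BS03};
\item $h^*(x^*,x^{**})\geq\inner{x^*}{x^{**}}$ on $X^*\times X^{**}$
      \cite[Corollary 4.4]{MS08};
\item $\cone\PD(h)$ is a closed subspace of $X$ \cite[Theorem 3.1]{MS}.
\end{enumerate}
\end{theorem}

Voisei~\cite{Vo11} later obtained further criteria under relative
interiority conditions like the one in item~3. Some hypothesis beyond
\eqref{eq:H} is needed. Otherwise Rockafellar's sum theorem would hold
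in every Banach space (see the proof of Corollary~\ref{cor:sum}), and
this has been disproved by Yang~\cite{Yang}; see also
Bo\c{t}~\cite{Bot}. Thus the question becomes:
\begin{quotation}\noindent
 How much of the condition ``closed subspace'' is really needed?
\end{quotation}

Our main result, Theorem~\ref{th:main}, holds in every Banach space and
contains items 1 and 3. It asks for the condition of item~3 only modulo
a closed subspace $Y$. Along $Y$ it asks for a condition in $X^{**}/X$.
Combining it with counterexamples, we obtain two characterizations.
\begin{itemize}
\item For strong$\,\times\,$weak-star l.s.c.\ functions, item~3 holds
 without the word ``closed'' if and only if $X$ is quasi-reflexive
 (Theorem~\ref{th:qr}, which also has a version without
 semicontinuity).
\item Let $C$ be a nonempty closed convex set in a quasi-reflexive
 space. Then \eqref{eq:H} and $\PD(h)=C$ imply maximality of $T_h$ if
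 and only if $\cone Q(\wcl C)$ is a subspace (Theorem~\ref{th:sets}).
\end{itemize}
Quasi-reflexivity does not reduce the problem to item~2: already James'
space carries maximal monotone operators which are not of type
(NI)~\cite{BBWY}. Our proof is an iteration whose convergence is
controlled by the Steiner points of a decreasing sequence of convex
sets. This device is borrowed from work of Bubeck, Klartag, Lee, Li and
Sellke~\cite{BKLLS} on online algorithms.

\section{Basic results and notation}

The closed unit balls of $X$ and $X^*$ are $B_X$ and $B$. The indicator
and support functions of a set $A$ are $\iota_A$ and $\sigma_A$. For
$A\subset X^*$ we consider $\sigma_A$ on all of $X^{**}$. Norm closure
is denoted by $\cl$, and $\wcl C$ is the weak-star closure in $X^{**}$
of $C\subset X$. We abbreviate strong$\,\times\,$weak-star to
$s\times w^*$. Each function $\J h$ is $s\times w^*$-l.s.c., and
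$\J^2h=h$ when $h$ is proper, convex and $s\times w^*$-l.s.c.

As in~\cite{MS}, we translate $h$ by $a\in Z$ using the convex function
\[
 h_a(u):=h(a+u)-\pi(a+u)+\pi(u).
\]
If $h\geq\pi$ then $h_a\geq\pi$. Direct calculation gives
\begin{equation}\label{eq:tr}
 h_a^*(y^*,y^{**})=h^*(a_2+y^*,a_1+y^{**})
   -\inner{a_1}{y^*}-\inner{a_2}{y^{**}}-\pi(a).
\end{equation}
The next lemma is known; compare \cite[Lemma 4.1]{MS08} and
\cite[Theorem 2.3]{Vo06}.

\begin{lemma}\label{lm:basic}
\begin{enumerate}
\item If $f\geq\pi$ is convex, then $\{f=\pi\}$ is monotone and is
 contained in $\{\J f=\pi\}$.
\item If $h$ satisfies~\eqref{eq:H} and $\varphi_{T_h}\geq\pi$, then
 $T_h$ is maximal monotone.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(z)=\pi(z)$. Then $tf_z(u)\geq f_z(tu)\geq t^2\pi(u)$ for $0<t<1$,
so $\inf f_z=f_z(0)=0$. By~\eqref{eq:tr}, $\J f(z)=\pi(z)$. If also
$f(z')=\pi(z')$, then $\pi(z'-z)=f_z(z'-z)\geq0$.

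In item 2, $T:=T_h$ is monotone by item~1, and $\varphi_T\leq h$ by the
Fenchel--Young inequality. If $T\cup\{a\}$ is monotone, then
$\varphi_T(a)=\pi(a)$. Hence $\J h(a)\leq\J\varphi_T(a)=\pi(a)$ and
$a\in T$.
\end{proof}

We use Fenchel duality in the following two standard forms.

\begin{theorem}[Fenchel--Rockafellar; Attouch--Brezis~\cite{AB}]
\label{th:fen}
Let $f,g$ be proper convex functions on a Banach space. Assume that $g$
is finite and continuous at a point of $\mathrm D(f)$, or that $f,g$ are
l.s.c.\ and $\cone(\mathrm D(f)-\mathrm D(g))$ is a closed subspace. Then
\[
 (f+g)^*(w^*)=\min_{u^*}\,[f^*(u^*)+g^*(w^*-u^*)].
\]
\end{theorem}

We also use Helly's lemma: a linear functional $\ell$ on a
finite-dimensional subspace of $X^{**}$ is induced by some $x^*\in X^*$
with $\|x^*\|\leq2\|\ell\|$.

For a nonempty closed convex $C\subset X$ and a proper convex $h$ on
$Z$, define convex cones in $X^{**}/X$ by
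\[
 \K(C):=\cone Q(\wcl C),\qquad
 \K(h):=\bigcup_{k\geq1}\cone Q\big(\wcl{P_k}\big),
\]
where $P_k$ is the projection on $X$ of the set of points of $\epi h$ of
norm at most $k$. Theorem~\ref{th:fen} gives
$(\iota_C+\iota_{rB_X})^{**}=\iota_C^{**}+\iota_{rB_X}^{**}$ for large
$r$, and so
\begin{equation}\label{eq:gold}
 \wcl C=\bigcup_{r>0}\wcl{C\cap rB_X}.
\end{equation}

\begin{lemma}\label{lm:cones}
Let $h\geq\pi$ be proper and convex.
\begin{enumerate}
\item Let $S$ be a nonempty bounded closed convex subset of a Banach
 space, and let $A$ be a bounded linear map from that space to $X$. If
 $A(S)\subset\cone\PD(h)$, then $Q(\wcl{A(S)})\subset\K(h)$.
\item $\K(h)\subset\cl\cone Q(\PDD(h^*))$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The sets $[0,k]\cdot\wcl{P_k}$ are weak-star compact. Their preimages
in $S$ are closed and cover $S$. By Baire's theorem one preimage has an
interior point $s_0$ relative to $S$. For that $k$ and small $t>0$,
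\[
 (1-t)As_0+tA(S)\subset[0,k]\cdot\wcl{P_k}.
\]
Take weak-star closures and apply $Q$.

2. Fix $k$ and $\eta>0$. There is $M$, depending only on $k$, such that
$h_z(0)\leq M$ whenever $(z,\mu)\in\epi h$ has norm at most $k$. For
such $z$ we have $h_z(u)+\eta\|u_1\|+\iota_{\eta B}(u_2)\geq0$ for all
$u$. Theorem~\ref{th:fen} gives $(y^*,y^{**})$ with $\|y^*\|\leq\eta$
and $h_z^*(y^*,y^{**})+\eta\|y^{**}\|\leq0$. Since $h_z^*\geq-M$, we get
$\|y^{**}\|\leq M/\eta$. By~\eqref{eq:tr}, all the points
$(z_2+y^*,z_1+y^{**})$ lie in one bounded part of one sublevel set of
$h^*$. Hence $P_k\subset H+(M/\eta)B_{X^{**}}$ for some weak-star
compact $H\subset\PDD(h^*)$. The inclusion persists for $\wcl{P_k}$, and
$\eta$ is arbitrary.
\end{proof}

The next two propositions carry the technical weight of the paper. They
are proved in Appendices~\ref{ap:a} and~\ref{ap:b}.

\begin{proposition}\label{pr:core}
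If $h$ satisfies~\eqref{eq:H} and $\cone Q(\PDD(h^*))$ is a
finite-dimensional subspace, then $\varphi_{T_h}\geq\pi$.
\end{proposition}

\begin{proposition}\label{pr:ex}
\begin{enumerate}
\item Let $C\subset X$ be nonempty, closed, convex and weakly
 Lindel\"of. If $\K(C)$ is not a subspace, there is a proper convex $h$
 with $h=\J h>\pi$ and $\PD(h)=C$.
\item Let $\Omega\subset X$ be nonempty, closed, convex and symmetric.
 If $\K(\Omega)$ is infinite-dimensional, there is a proper convex $h$
 with $h=\J h>\pi$ such that $\PD(h)$ is a bounded closed symmetric
 subset of $\Omega$.
\item For $X=c_0(\ell^1)$ there is $h$ satisfying~\eqref{eq:H} such that
 $T_h=\emptyset$ and $\cone Q(\PDD(h^*))$ is a closed subspace.
\end{enumerate}
\end{proposition}

\section{Main results}

In the following theorem, condition (ii) holds automatically if $Y$ is
reflexive, and (i) holds automatically if $Y=X$. The choice $Y=\{0\}$
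gives \cite[Theorem 3.1]{MS}. The restriction to subspaces in the proof
follows the idea of that paper.

\begin{theorem}\label{th:main}
Let $h$ satisfy~\eqref{eq:H}. Suppose that, for some closed subspace $Y$
of $X$,
\begin{enumerate}
\item[\rm(i)] $\cone\big(\PD(h)-Y\big)$ is a closed subspace of $X$;
\item[\rm(ii)] $\cone Q\big(\PDD(h^*)\cap(X+Y^{\perp\perp})\big)$ is a
 finite-dimensional subspace of $X^{**}/X$.
\end{enumerate}
Then $T_h$ is maximal monotone and $\J h\in\F_{T_h}$.
\end{theorem}
\begin{proof}
Call the two subspaces $X_0$ and $N_0$. Passing to the l.s.c.\ hull of
$h$ changes neither $h^*$ nor $X_0$ and preserves~\eqref{eq:H}. So assume
that $h$ is l.s.c., and fix $a\in Z$.

Finitely many points of $\PDD(h^*)\cap(X+Y^{\perp\perp})$ have images
which generate $N_0$ as a convex cone. Choose a finite-dimensional
subspace $F\subset X$ containing $a_1$ such that these points lie in
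$F+Y^{\perp\perp}$. Put $W:=F+Y$, identify $W^{**}$ with
$F+Y^{\perp\perp}$, and define on $W\times W^*$
\[
 f(w,w^*):=\inf\{h(w,x^*)\;|\;x^*|_W=w^*\}.
\]
This function is convex and dominates $\pi$. It is proper because, by
(i), $\PD(h)$ meets $Y$. The cone generated by
$\mathrm D(h)-W\times X^*$ is the closed subspace $(X_0+F)\times X^*$.
Theorem~\ref{th:fen}, applied to $h$ and $\iota_{W\times X^*}$, gives
\begin{equation}\label{eq:slice}
 f^*(w^*,w^{**})=\min\{h^*(x^*,w^{**})\;|\;x^*|_W=w^*\}.
\end{equation}
Thus $f$ satisfies~\eqref{eq:H}, and the projection of $\mathrm D(f^*)$
on $W^{**}$ is $\PDD(h^*)\cap W^{**}$. Since $W^{**}\cap X=W$, the space
$W^{**}/W$ injects into $X^{**}/X$. By the choice of $F$, the image of
this projection generates $N_0$.

Proposition~\ref{pr:core} therefore applies to $f$. For each $\delta>0$
it gives $(w,w^*)\in T_f$ with $\inner{w-a_1}{w^*-a_2|_W}\leq\delta$.
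Let $x^*$ attain the minimum in~\eqref{eq:slice} at $(w^*,w)$. Then
$z:=(w,x^*)\in T_h$ and $\pi(z-a)\leq\delta$. Hence
$\varphi_{T_h}\geq\pi$, and $T_h$ is maximal monotone by
Lemma~\ref{lm:basic}. The inclusion $\J h\in\F_{T_h}$ is immediate.
\end{proof}

By item 3 of Proposition~\ref{pr:ex}, ``finite-dimensional'' cannot be
replaced by ``closed'' in (ii).

Whenever $T_h$ is maximal monotone we have $h\geq\varphi_{T_h}\geq\pi$.
So the $s\times w^*$-l.s.c.\ hull of $h$ still dominates $\pi$, and
$h=\varphi_{T_h}$ if $h$ is minimal among the convex functions above
$\pi$. These two consequences, drawn in~\cite{MS} under the hypothesis
of that paper, thus accompany each of our positive results.

We turn to conditions which involve only the set $\PD(h)$.

\begin{theorem}\label{th:sets}
Let $C\subset X$ be nonempty, closed and convex.
\begin{enumerate}
\item If $\K(C)$ is a finite-dimensional subspace, then $T_h$ is maximal
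 monotone for every $h$ satisfying~\eqref{eq:H} and
 $\PD(h)\subset C\subset\cone\PD(h)$.
\item Let $X$ be quasi-reflexive. Then $T_h$ is maximal monotone for
 every $h$ satisfying~\eqref{eq:H} and $\PD(h)=C$ if and only if $\K(C)$
 is a subspace.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $g(x,x^*):=\inf_{u^*}[h(x,x^*-u^*)+\sigma_C(u^*)]$. Then $g$ is
convex, $\pi\leq g\leq h$, $\PD(g)=\PD(h)$, and
\[
 g^*(x^*,x^{**})=h^*(x^*,x^{**})+\iota_{\wcl C}(x^{**}).
\]
So $g$ satisfies~\eqref{eq:H}, and the convex cone $\cone Q(\PDD(g^*))$
lies in $\K(C)$. Item~1 of Lemma~\ref{lm:cones} for the sets
$C\cap rB_X$, together with~\eqref{eq:gold}, gives $\K(C)\subset\K(g)$.
By item~2 of that lemma, the cone is dense in the finite-dimensional
space $\K(C)$, hence equal to it. Theorem~\ref{th:main} with $Y=X$ shows
that $T_g$ is maximal monotone. Since $T_g\subset T_h$ and $T_h$ is
monotone, $T_h=T_g$.

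2. Sufficiency is item 1. By a theorem of Valdivia~\cite{Val}, a Banach
space with $X^{**}/X$ separable is the direct sum of a reflexive and a
separable subspace. In the weak topology it is the product of a
$\sigma$-compact space and a Lindel\"of space, so it is Lindel\"of. The
same is then true of $C$, and necessity follows from item~1 of
Proposition~\ref{pr:ex}.
\end{proof}

We can now say when closedness of the cone in \cite[Theorem 3.1]{MS} is
dispensable. For $\Omega=X$, condition (a) below means that $X$ is
quasi-reflexive.

\begin{theorem}\label{th:qr}
Let $\Omega\subset X$ be nonempty, closed, convex and symmetric.
Consider the functions $h$ satisfying~\eqref{eq:H} for which
$\PD(h)\subset\Omega$ and $\cone\PD(h)$ is a subspace, not necessarily
closed. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\K(\Omega)$ is finite-dimensional;
\item[\rm(b)] $T_h$ is maximal monotone for every such $h$ with
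 $\cl\PD(h)\subset\cone\PD(h)$;
\item[\rm(c)] $T_h$ is maximal monotone and $h\in\F_{T_h}$ for every
 such $h$ which is $s\times w^*$-l.s.c.
\end{enumerate}
\end{theorem}
\begin{proof}
If (a) fails, item 2 of Proposition~\ref{pr:ex} refutes both (b) and
(c). Assume (a).

For (b), let $C:=\cl\PD(h)$. Lemma~\ref{lm:cones} with $Ax=-x$, together
with \eqref{eq:gold}, gives
$-\K(C)\subset\K(h)\subset\K(C)\subset\K(\Omega)$. Hence item~1 of
Theorem~\ref{th:sets} applies.

For (c), apply Lemma~\ref{lm:cones} to $A=-\mathrm{Pr}_X$ and the
intersections of $\epi h$ with closed balls. This gives
$-\K(h)\subset\K(h)$, so $N_0:=\K(h)$ is a finite-dimensional subspace.
The function $g:=\J h$ satisfies~\eqref{eq:H}, and $\J g=h$. By the
biconjugation theorem, the epigraph of $g^*$ is, after interchanging the
variables, the weak-star closure $H$ of $\epi h$ in
$X^{**}\times X^*\times\R$. The points of $H$ with first coordinate in
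$X$ form $\epi h$.

Let $Q$ act on the first coordinate, and put
$H_0:=\{\xi\in H\;|\;Q\xi\in N_0\}$. This convex set contains the
weak-star closure of each bounded part of $\epi h$. In particular it
contains a polytope $P$ such that $QP$ is a neighborhood of $0$ in
$N_0$. Let a bounded net $(\xi_i)$ in $H_0$ converge weak-star to $\xi$.
For a small fixed $t\in(0,1)$ there are $\rho_i\in P$ with
$Q(t\xi_i+(1-t)\rho_i)=0$. These convex combinations form a bounded net
in $\epi h$. It has a cluster point $t\xi+(1-t)\rho\in H_0$ with
$\rho\in P$, whence $\xi\in H_0$. By the Krein--\v{S}mulian theorem
$H_0$ is weak-star closed, so $H_0=H$.

Thus $\cone Q(\PDD(g^*))=N_0$, and $T_g=\{h=\pi\}$ is maximal monotone
by Theorem~\ref{th:main}. It equals $T_h$ by Lemma~\ref{lm:basic}.
\end{proof}

When $\K(C)$ is an infinite-dimensional subspace, maximality may be
guaranteed, as for $C=X$, or may fail, as in item~2 of
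Proposition~\ref{pr:ex}. We do not characterize the individual sets $C$
in that case. We end with an application to sums.

\begin{corollary}\label{cor:sum}
Let $X$ be quasi-reflexive, and let $T_1,T_2$ be maximal monotone
operators such that the domain of $T_1$ meets the interior of the domain
of $T_2$. If $\cone\big(\PD(\varphi_{T_1})\cap\PD(\varphi_{T_2})\big)$
is a subspace, then $T_1+T_2$ is maximal monotone. This applies in
particular if $T_i(-x)=-T_i(x)$ for all $x$ and $i=1,2$.
\end{corollary}
\begin{proof}
For $f_i\in\F_{T_i}$ let
$(f_1\Box f_2)(x,x^*):=\inf_{u^*}[f_1(x,u^*)+f_2(x,x^*-u^*)]$. Since
$\cone(\PD(f_1)-\PD(f_2))=X$, \cite[Theorem 4.2]{SZ} gives
$\J(f_1\Box f_2)=\J f_1\Box\J f_2$, with the last infimum attained. Put
$h:=\varphi_{T_1}\Box\varphi_{T_2}$. Taking $f_i=\varphi_{T_i}$ shows
that $h$ satisfies~\eqref{eq:H}. Taking $f_i=\J\varphi_{T_i}$ shows that
$h$ is $s\times w^*$-l.s.c.\ and that $\{h=\pi\}=T_1+T_2$. Finally
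$\PD(h)=\PD(\varphi_{T_1})\cap\PD(\varphi_{T_2})$, so
Theorem~\ref{th:qr} applies. For odd operators this set is symmetric.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{pr:core}}\label{ap:a}

We may assume that $h$ is l.s.c. Choose a subspace $N\subset X^{**}$
which $Q$ maps bijectively onto $\cone Q(\PDD(h^*))$. Then
$\PDD(h^*)\subset X\oplus N$. If $N=\{0\}$, item~2 of
Theorem~\ref{th:known} applies, so let $N\neq\{0\}$. Give $N$ an inner
product $(\cdot|\cdot)$ whose norm satisfies, for some $\beta\geq1$,
\[
 |n|\leq\dist(n,X),\qquad\|n\|\leq\beta|n|.
\]
Define $\tau:X^*\to N$ by $(\tau x^*|n)=\inner{x^*}{n}$. Then
$|\tau x^*|\leq\beta\|x^*\|$. The letter $F$ will always denote a
finite-dimensional subspace of $X$. Helly's lemma on $F\oplus N$ shows
that
\begin{equation}\label{eq:lift}
 \mbox{each $\xi\in N$ equals $\tau g$ for some $g\in F^\perp$ with
 $\|g\|\leq2|\xi|$.}
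\end{equation}
For $a\in Z$ and $n,c\in N$ put
\begin{gather*}
 e(a):=h(a)-\pi(a)\geq0,\qquad m(a,n):=h^*(a_2,a_1+n)-\pi(a),\\
 d(a,c):=\inf\{\kappa\geq0\;|\;m(a,n)\geq(c|n)-\kappa|n|
   \ \ \forall n\in N\}.
\end{gather*}
We have $m(a,0)\geq0$ and $d(a,c')\leq d(a,c)+|c'-c|$. The
Fenchel--Young inequality reads
\begin{equation}\label{eq:FY}
 (\tau b_2|n)\leq e(b)+\pi(b-a)+m(a,n)\qquad(a,b\in Z,\ n\in N).
\end{equation}

We shall construct a convergent sequence along which $e\to0$. Where
$d(\cdot,c)$ is small, duality reduces $e$ by a short step. Where it is
large, \eqref{eq:FY} separates $c$ from the values of $\tau$ at all
later points, and this will pay for a longer step.

A \emph{body} is a weak-star compact, convex, symmetric norm
neighborhood of $0$ in $X^*$. Set $K:=401\beta^2$ and $L:=48K^2$.

\begin{lemma}\label{lm:step}
Let $r,\varepsilon>0$ and $0<\theta\leq1$. Let $\Gamma$ be a body with
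$r(B\cap F^\perp)\subset\Gamma\subset3rB$, and put $p:=\sigma_\Gamma$,
\[
 U:=\{v\in Z\;|\;p(v_1)\leq\varepsilon,\ v_2\in\Gamma\}.
\]
Suppose that $e(z)\leq\varepsilon$, $|\tau z_2-c|\leq r$, and
$d(\cdot,c)\leq\theta r$ on $z+KU$. Then for all $a\in z+U$ and
$\delta>0$ there are $z'\in z+KU$ and $s\in(0,K\varepsilon]$ such that
\begin{gather*}
 p(z'_1-a_1)\leq s,\qquad z'_2-a_2\in K\Gamma,\qquad
 \pi(z'-a)\leq\delta-s,\\
 e(z')\leq\theta s,\qquad|\tau z'_2-c|\leq K\theta r.
\end{gather*}
\end{lemma}
\begin{proof}
For $y\in X$ and $n\in N$ we have
\begin{equation}\label{eq:pn}
 p(y+n)\geq r\dist(y+n,F)\geq r|n|,\qquad p(n)\leq3\beta r|n|.
\end{equation}
Let $w:=z-a\in U$ and $\zeta:=c-\tau a_2$, so that
$|\zeta|\leq4\beta r$. Define
\[
 G:=\{g\in22\beta\,\Gamma\;|\;\tau g=\zeta\},\qquad
 q(y):=\sigma_G(-y)\quad(y\in X).
\]
If $\gamma\in2\Gamma$, then $|\zeta-\tau\gamma|\leq10\beta r$. Given
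$y\in X$, \eqref{eq:lift} for $F+\R y$ provides $g\in20\beta\,\Gamma$
with $\inner yg=0$ and $\gamma+g\in G$. Hence $G\neq\emptyset$ and
$2p\leq q\leq22\beta p$ on $X$.

Let $M:=100\beta\varepsilon$, and consider the continuous convex function
\[
 \psi(u):=q(u_1)+M\dist_\Gamma(u_2,G+\theta\Gamma),
\]
where the distance refers to the norm with unit ball $\Gamma$. We claim
that $\inf(h_a+\psi)\leq0$. By Theorem~\ref{th:fen} it suffices to show
that
\[
 \Sigma:=h_a^*(y^*,y+n)+\psi^*(-y^*,-y-n)\geq0
 \qquad(y\in X,\ n\in N,\ y^*\in X^*).
\]
Suppose that the second term is finite. Then
$-\inner{\cdot}{y^*}\leq q$, $p(y+n)\leq M$, and that term equals
$q(y)-(\zeta|n)+\theta p(y+n)$. It follows that
$y^*\in22\beta\,\Gamma$ and, by~\eqref{eq:pn}, that $p(y)\leq4\beta M$.
Thus $b:=a+(y,y^*)\in z+KU$. Using~\eqref{eq:tr}, \eqref{eq:pn} and
$d(b,c)\leq\theta r$, we get
\[
 \Sigma=\big[m(b,n)-(c|n)+\theta p(y+n)\big]
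        +\big[\inner y{y^*}+q(y)\big]\geq0,
\]
as claimed.

Let $\delta_1:=\min\{\varepsilon,\delta/2\}$. By the claim there are
$u\in Z$ and $t\geq0$ with
\begin{equation}\label{eq:u}
 u_2\in G+(\theta+t)\Gamma,\qquad h_a(u)+q(u_1)+Mt\leq\theta\delta_1.
\end{equation}
In particular
\begin{equation}\label{eq:piu}
 -\pi(u)\leq q(u_1)+(\theta+t)p(u_1)\leq(2+t)q(u_1).
\end{equation}
We also have $h_a(w)=e(z)+\pi(w)\leq2\varepsilon$,
$\pi(w)\geq-\varepsilon$, and
\[
 |\inner{w_1}{u_2}|\leq(22\beta+1+t)\varepsilon,\qquad
 |\inner{u_1}{w_2}|\leq q(u_1)/2.
\]
Insert these bounds in
$(1-\lambda)h_a(w)+\lambda h_a(u)\geq\pi((1-\lambda)w+\lambda u)$, where
$0<\lambda<1$, and divide by $\lambda$. The result is
\[
 q(u_1)+Mt\leq3\varepsilon/\lambda+(22\beta+2+t)\varepsilon
   +q(u_1)/2+\lambda(2+t)q(u_1).
\]
For $\lambda=1/(8+4t)$ this becomes
$q(u_1)/4+Mt\leq(22\beta+26+13t)\varepsilon$. Consequently
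$p(u_1)\leq96\beta\varepsilon$.

Put $z':=a+u$ and $s:=p(u_1)+\delta_1\leq97\beta\varepsilon$.
By~\eqref{eq:u} and~\eqref{eq:piu},
\[
 0\leq e(z')=h_a(u)-\pi(u)\leq\theta\delta_1-Mt+(\theta+t)p(u_1)
 \leq\theta s-4\beta\varepsilon t.
\]
So $e(z')\leq\theta s$ and $t\leq25\theta$. Hence
$u_2\in G+26\theta\Gamma\subset48\beta\,\Gamma$, which gives
$|\tau z_2'-c|\leq78\beta\theta r$ and $z'-z=u-w\in KU$. Finally
$\pi(u)\leq h_a(u)\leq\delta_1-p(u_1)\leq\delta-s$.
\end{proof}

A \emph{cell} is a set of the following form, taken together with its
parameters, where $\Gamma$ is a body and $E>0$:
\[
 V=V(\Gamma,F,E):=\{v\in Z\;|\;\sigma_\Gamma(v_1)\leq E,\
   v_2\in\Gamma+F^\perp,\ |\pi(v)|\leq E\}.
\]
For $t>0$, the set $tV=V(t\Gamma,F,t^2E)$ is a cell and increases with
$t$. The projection $\mathrm{Pr}_XV$ is bounded.

\begin{lemma}\label{lm:cell}
Let $V=V(\Gamma,F,E)$, $\eta>0$ and $0<\theta\leq1/L$. Suppose that
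$\Gamma\subset\eta B$, $e(z)\leq E$, $|\tau z_2-c|\leq\eta$, and
\[
 d(b,c)\leq\theta(\eta+\|b_2-z_2\|)\qquad\forall b\in z+LV.
\]
Let $a\in z+V$, $\delta>0$ and $R:=\eta+\|a_2-z_2\|$. Then there are
$z'\in Z$ and a cell $V'=V(\Gamma',F',E')$ such that
\begin{enumerate}
\item $z'+V'\subset z+LV$, $E'\leq E$ and $\|z_2'-z_2\|\leq LR$;
\item $\Gamma'\subset\frac R2B$, $e(z')\leq L\theta E'$ and
 $|\tau z_2'-c|\leq L\theta R$;
\item $\pi(b-a)\leq\delta-E'$ for all $b\in z'+V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a-z=(y,\gamma+g)$ with $\gamma\in\Gamma$ and $g\in F^\perp$. Then
$\|g\|\leq R$ and $|\inner yg|\leq2E$. The body
\[
 \Gamma_1:=\Gamma+[-g,g]+R\big(B\cap(F+\R y)^\perp\big)
\]
contains $\Gamma$ and lies in both $3RB$ and $\Gamma+F^\perp$. Form $p$
and $U$ as in Lemma~\ref{lm:step} from $\Gamma_1$, $r=R$ and
$\varepsilon=3E$. Then $a\in z+U$ and $U\subset3V$. On $z+KU$ we have
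$d(\cdot,c)\leq\theta(\eta+3KR)\leq4K\theta R$. Let $z'$ and $s$ be
given by that lemma, with $4K\theta$ in place of $\theta$, and set
\[
 \Gamma':=\tfrac16\Gamma_1,\qquad
 F':=F+\R(z_1'-a_1)+\R(z_1'-z_1),\qquad E':=\frac s{12K}.
\]
Item 2 follows, as do $E'\leq E/4$ and $\|z_2'-z_2\|\leq3KR$.

Let $b=z'+v$ with $v\in V'$, so that $p(v_1)\leq6E'$. Item 3 holds
because
\begin{align*}
 \pi(b-a)&=\pi(z'-a)+\inner{z_1'-a_1}{v_2}+\inner{v_1}{z_2'-a_2}+\pi(v)\\
 &\leq\delta-s+s/6+s/2+E'\leq\delta-E'.
\end{align*}
The same expansion with $z$ in place of $a$ gives
\[
 |\pi(b-z)|\leq3K^2E+KE/2+6KE'+E'\leq25K^2E.
\]
Moreover $\sigma_\Gamma(b_1-z_1)\leq3KE+6E'\leq5KE$ and
$b_2-z_2\in(K+1)\Gamma+F^\perp$. Thus $b\in z+5KV\subset z+LV$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:core}]
Fix $\bar a\in Z$ and $\bar\delta>0$. We must find $z\in T_h$ with
$\pi(z-\bar a)\leq\bar\delta$. Let $\alpha:=1/(2L)$ and
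$\theta:=\alpha^5$. Call $(z,V)$, where $V=V(\Gamma,F,E)$,
\emph{admissible for} $(c,\eta)$ if
\begin{gather}
 \Gamma\subset\eta B,\qquad e(z)\leq\alpha^4E,\qquad
   |\tau z_2-c|\leq\eta,\label{eq:adm1}\\
 d(b,c)\leq\theta(\eta+\|b_2-z_2\|)\qquad\forall b\in z+V.
   \label{eq:adm2}
\end{gather}
Such a pair is also admissible for $(c',\eta+|c'-c|/\theta)$, for every
$c'\in N$. Lemma~\ref{lm:cell} can be applied to it with either of the
cells $\alpha V$ and $\alpha^2V$. In both cases the resulting pair
$(z',V')$ satisfies
\begin{equation}\label{eq:nest}
 z'+V'\subset z+\tfrac12V,\qquad E'\leq E/2.
\end{equation}
It also satisfies~\eqref{eq:adm1} with $R/2$ in place of $\eta$. By the
triangle inequality it is admissible for $(c,2LR)$. Finally define
\[
 \Lambda(z,V):=\cl\conv\{\tau b_2\;|\;b\in z+V,\ e(b)\leq E\}\subset N.
\]
For an admissible pair this set contains $\tau z_2$, and it decreases
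under \eqref{eq:nest}.

\medskip\noindent\emph{The first pair.}
The subspace hypothesis gives a polytope $P\subset Z\times N$ and
$M,\rho>0$ such that $m\leq M$ on $P$ and the projection of $P$ on $N$
contains the ball of radius $\rho$ about $0$. Take $z\in\mathrm D(h)$,
and let $F$ contain $z_1-w_1$ for all $(w,\nu)\in P$. Choose first $r$
and then $E$ so large that $V:=V(rB,F,E)$ satisfies
$\bar a\in z+\alpha V$ and $e(z)\leq\alpha^4E$. Expanding the product and
using the choice of $F$, we find $M'$ with
\[
 |\pi(b-w)|\leq M'\qquad\forall b\in z+V,\ (w,\nu)\in P.
\]
By~\eqref{eq:FY}, $\Lambda(z,V)$ lies in the ball of radius
$(E+M'+M)/\rho$.

Given $b\in z+V$ and $n\neq0$, take $(w,\nu)\in P$ with
$\nu=-\rho n/|n|$, and let $t:=|n|/(|n|+\rho)$. Then $(1-t)n+t\nu=0$.
Convexity of $h^*$ and the inequality $\J h\geq\pi$ at $(1-t)b+tw$ give
\[
 (1-t)\,m(b,n)+t\,m(w,\nu)\geq-t(1-t)\,\pi(b-w).
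\]
Therefore $d(b,0)\leq(M+M')/\rho$, and $(z,V)$ is admissible for
$(0,\eta)$ when $\eta$ is large. Apply Lemma~\ref{lm:cell} with
$\alpha V$, $\bar a$ and $\bar\delta$. We obtain an admissible pair
$(z^0,V_0)$ such that $\Lambda(z^0,V_0)$ is compact and
\begin{equation}\label{eq:goal}
 \pi(b-\bar a)\leq\bar\delta\qquad\forall b\in z^0+V_0.
\end{equation}

\medskip\noindent\emph{The iteration.}
Let $\mu$ be the uniform probability measure on the unit sphere of $N$.
The Steiner point of a nonempty compact convex set $\Lambda\subset N$ is
\[
 \mathrm{st}(\Lambda):=\dim N\int\sigma_\Lambda(n)\,n\,d\mu(n),
\]
and it belongs to $\Lambda$ (see \cite[Section 2]{BKLLS}). Write
$\Lambda_j:=\Lambda(z^j,V_j)$, $c_j:=\mathrm{st}(\Lambda_j)$ and
$\Delta_j:=|c_{j+1}-c_j|$. Choose $\eta_0$ so that $(z^0,V_0)$ is
admissible for $(c_0,\eta_0)$.

Suppose that $(z^j,V_j)$ is admissible for $(c_j,\eta_j)$. Apply
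Lemma~\ref{lm:cell} with the cell $\alpha^2V_j$, $a=z^j$ and $\delta=1$.
This gives a trial pair $(z',V')$ with $z'+V'\subset z^j+\alpha V_j$ and
$\|z_2'-z_2^j\|\leq L\eta_j$, which satisfies~\eqref{eq:adm1} for
$(c_j,\eta_j/2)$.

\emph{Case 1: the trial pair also satisfies~\eqref{eq:adm2} for
$(c_j,\eta_j/2)$.} Take it as $(z^{j+1},V_{j+1})$, and put
$\eta_{j+1}:=\eta_j/2+\Delta_j/\theta$.

\emph{Case 2: it does not.} Then some $a\in z'+V'$ satisfies
\[
 d(a,c_j)>\theta\big(\eta_j/2+\|a_2-z_2'\|\big)\geq\frac{\theta R}{4L},
 \qquad\mbox{where }R:=\eta_j+\|a_2-z^j_2\|.
\]
So there are $n\neq0$ and $\delta>0$ with
$m(a,n)+\delta\leq(c_j|n)-\theta R|n|/(4L)$. Discard the trial pair, and
obtain $(z^{j+1},V_{j+1})$ from Lemma~\ref{lm:cell} applied to $z^j$,
$\alpha V_j$, $a$ and $\delta$. Item~3 of that lemma and~\eqref{eq:FY}
show that
\[
 (\xi|n)\leq(c_j|n)-\theta R|n|/(4L)\qquad\forall\xi\in\Lambda_{j+1}.
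\]
Taking $\xi=c_{j+1}$ gives $R\leq4L\Delta_j/\theta$. Put
$\eta_{j+1}:=2LR+\Delta_j/\theta$.

In both cases the new pair is admissible for $(c_{j+1},\eta_{j+1})$,
\eqref{eq:nest} holds, and
\begin{equation}\label{eq:rec}
 \eta_{j+1}\leq\eta_j/2+9L^2\Delta_j/\theta,\qquad
 \|z_2^{j+1}-z_2^j\|\leq L\eta_j+\eta_{j+1}.
\end{equation}

\medskip\noindent\emph{Convergence.}
The sets $\Lambda_j$ decrease and $\int\sigma_{\Lambda_j}d\mu\geq0$.
Hence, as in~\cite{BKLLS},
\[
 \sum_j\Delta_j\leq\dim N\sum_j\int
  (\sigma_{\Lambda_j}-\sigma_{\Lambda_{j+1}})\,d\mu
  \leq\dim N\int\sigma_{\Lambda_0}\,d\mu<\infty.
\]
By~\eqref{eq:rec}, $\sum\eta_j<\infty$ and $(z_2^j)$ converges in norm.
By~\eqref{eq:nest}, the sets $\mathrm{Pr}_X(z^j+V_j)$ decrease, their
diameters tend to $0$, and $e(z^j)\to0$. So $z^j$ converges in norm to a
point $z$ with $h(z)=\pi(z)$. Then $z\in T_h$ by Lemma~\ref{lm:basic},
and $\pi(z-\bar a)\leq\bar\delta$ by~\eqref{eq:goal}.
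\end{proof}

\section{Proof of Proposition~\ref{pr:ex}}\label{ap:b}

Let $C$ be nonempty, closed and convex. Let $\Phi:C\times C\to\R$ be
bounded, with $\Phi(x,y)=-\Phi(y,x)$ and with each $\Phi(y,\cdot)$
convex and continuous. Define
\begin{equation}\label{eq:hPhi}
 h(y,y^*):=\sup_{x\in C}\,[\inner x{y^*}-\Phi(y,x)]\quad(y\in C),\qquad
 h(y,y^*):=\infty\quad(y\notin C).
\end{equation}
Then $h$ is convex, $h\geq\pi$ and $\PD(h)=C$. For $x\in C$, the
function $h(x,\cdot)$ is the conjugate of $\Phi(x,\cdot)$, extended by
$\infty$ outside $C$. Biconjugation shows that $\J h(y,y^*)$ equals
$\sup_{x\in C}[\inner x{y^*}+\Phi(x,y)]$ for $y\in C$, and $\infty$
otherwise. That is, $\J h=h$.

Consider null sequences $a=(a_n)_{n\geq0}$ with $a_0=1$ and
$\sum_{n\geq1}|a_n-a_{n+1}|\leq1$. For two such sequences put
\[
 \omega(a,b):=\sum_{n\geq0}(a_{n+1}b_n-a_nb_{n+1})
  =a_1+\sum_{n\geq1}(a_{n+1}-a_{n-1})b_n.
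\]
This form is skew and $|\omega|\leq5$. It is a variant of Gossez's
operator~\cite{Gos}, versions of which are also used
in~\cite{BBWY,Yang}.

\begin{proof}[Proof of item 1]
Take $c\in\wcl C$ with $-Qc\notin\K(C)$. For $y\in C$ and $\delta>0$,
the point $(1+\delta)y-\delta c$ lies outside $\wcl C$. Separating and
normalizing, we get a weak-star continuous affine function $\phi$ on
$X^{**}$ with $\phi\geq0$ on $C$, $\phi(c)=2$ and $\phi(y)<2\delta$. By
the Lindel\"of property there is a sequence $(\phi_n)$ of such functions
with $\inf_n\phi_n=0$ on $C$. The functions
\[
 G_0:=1,\qquad G_n:=\min\{1,\phi_1,\dots,\phi_n\}^{1/4}
\]
are concave and continuous on $C$ and decrease pointwise to $0$. Hence
$\Phi(y,x):=\omega(G(y),G(x))$ is convex and continuous in $x$. Define
$h$ by~\eqref{eq:hPhi}.

By~\eqref{eq:gold} there is a bounded sequence $(x_m)$ in $C$ with
$G_m(x_m)=1$. Fix $y\in C$ and $0<t<1$. Put $a:=G(y)$ and
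$y_m:=(1-t)y+tx_m$. For $n\leq m$ we have
$G_n(y_m)\geq\max\{a_n,t^{1/4}\}$. Let $n_0\geq1$ be the first index
with $a_{n_0}\leq t^{1/4}/2$. Since
\[
 -\Phi(y,y_m)=\sum_{n\geq1}(a_{n-1}-a_{n+1})(G_n(y_m)-a_n),
\]
we get $\liminf_m(-\Phi(y,y_m))\geq a_{n_0-1}t^{1/4}/2\geq\sqrt t/4$.
Therefore
\[
 h(y,y^*)-\inner y{y^*}\geq\sqrt t/4-t\|y^*\|\sup_m\|x_m-y\|,
\]
and the right-hand side is positive for small $t$.
\end{proof}

\begin{proof}[Proof of item 2]
Let $\Omega_k:=4^{-k}(\Omega\cap B_X)$. We first find
$x^k_m\in\Omega_k$ and $g^k_n\in X^*$, for $k,m,n\geq1$, such that
\begin{equation}\label{eq:tri}
 \sup_n\|g_n^k\|<\infty,\qquad
 \inner{x^l_m}{g^k_n}=
 \begin{cases}1,&l=k\mbox{ and }n\leq m,\\0,&\mbox{otherwise.}\end{cases}
\end{equation}
Systems of this kind go back to James~\cite{Jam} and to Davis and
Johnson~\cite{DJ}. We select them in stages, along with
$\nu_k\in X^{**}$ and $\xi_k\in X^{***}$, where $\xi_k$ vanishes on $X$
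and $\xi_k(\nu_l)=\delta_{kl}$.

At stage $j$, choose $\nu_j\in\frac12\wcl{\Omega_j}\setminus X$
annihilated by the finitely many $g$'s and $\xi$'s selected earlier.
This is possible because $Q(\wcl{\Omega_j})$ spans the
infinite-dimensional space $\K(\Omega)$. Choose $\xi_j$ by the
Hahn--Banach theorem. Then, for $k=1,\dots,j$ in turn, select one more
pair in row $k$, as follows. Helly's lemma gives $g^k_n$, of norm at
most $2\|\xi_k\|$, which agrees with $\xi_k$ on $\nu_1,\dots,\nu_j$ and
on all earlier $x$'s. Next take $x^k_n\in\Omega_k$ which agrees with
$\nu_k$ on all $g$'s selected so far. It exists because
$\frac12\cl A\subset A$ for every symmetric convex set $A$ in finite
dimension. These choices give~\eqref{eq:tri}.

Let $C_k:=\conv\{\pm x^k_m\;|\;m\geq1\}$, and let $C$ be the closure of
$\bigcup_k(C_1+\dots+C_k)$. It is a bounded closed convex symmetric
subset of $\Omega$. Put $G^k_0:=1$ and $G^k_n:=\inner{\cdot}{g^k_n}$.
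By~\eqref{eq:tri}, for $y\in C$ the sequence $G^k(y)$ is null and
$\sum_{n\geq1}|G^k_n(y)-G^k_{n+1}(y)|\leq1$. Define $h$
by~\eqref{eq:hPhi} with
\[
 \Phi_k(y,x):=\omega(G^k(y),G^k(x)),\qquad\Phi:=\sum_k2^{-k}\Phi_k.
\]
Fix $y\in C$ and $k$. Approximate $y$ by a finite sum $y'=\sum y'_l$
with $y_l'\in C_l$, and use $x:=y'-y_k'+x^k_m$ in~\eqref{eq:hPhi}. For
$l\neq k$, $\Phi_l(y,x)=\Phi_l(y,y')\to0$ as $y'\to y$. Also
$\Phi_k(y,x)=G^k_m(y)+G^k_{m+1}(y)-1\to-1$ as $m\to\infty$. Hence
\begin{equation}\label{eq:gap}
 h(y,y^*)-\inner y{y^*}\geq2^{-k}-2\sigma_{C_k}(y^*).
\end{equation}
Since $\sigma_{C_k}(y^*)\leq4^{-k}\|y^*\|$, we conclude that $h>\pi$.
\end{proof}

\begin{proof}[Proof of item 3]
The elements of $X=c_0(\ell^1)$ are null sequences $(x(i))_{i\geq1}$ in
$\ell^1$, and $X^*=\ell^1(\ell^\infty)$. Let $(e_k)$ be the unit basis
of $\ell^1$, and put
\[
 x^k_m:=2^{-k}e_k\mathbf 1_{(k,k+m]},\qquad
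 \inner x{g^k_n}:=2^k\,x(k+n)_k,\qquad
 \nu_k:=e_k\mathbf 1_{(k,\infty)}\in X^{**}.
\]
Then~\eqref{eq:tri} holds and $\inner{g^k_n}{\nu_l}=2^k\delta_{kl}$.
Define $C$, $\Phi$ and $h$ as in item~2. Now
$\sigma_{C_k}(y^*)\leq2^{-k}\sum_{i>k}\|y^*(i)\|$, so~\eqref{eq:gap}
again gives $h=\J h>\pi$.

The formula $Ax^*:=(\inner{x^*}{\nu_k})_k$ defines a bounded operator
$A:X^*\to c_0$. We show that
\[
 f:=h+\iota_{X\times S},\qquad S:=\{x^*\;|\;\|Ax^*\|\leq2\},
\]
has the required properties. It is proper and convex, and $f\geq\pi$.

Let $y\in C$, and put
$u_k^*:=\sum_{n\geq1}(G^k_{n+1}(y)-G^k_{n-1}(y))g^k_n$. Then
$\Phi_k(y,x)=\inner{x-y}{u_k^*}$ and
$\inner{2^{-k}u_k^*}{\nu_l}=-(1+G_1^k(y))\delta_{kl}$. So
$x^*:=\sum_{k\leq j}2^{-k}u_k^*$ lies in $S$, and
$f(y,x^*)\leq\inner y{x^*}+5\cdot2^{-j}$. Letting $j\to\infty$ gives
$\J f(y,y^*)\geq\inner y{y^*}$ for all $y^*$.

Let $y\in X\setminus C$. Choose $x^*$, with $x^*(i)=0$ for all $i$
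beyond some $I$, such that
\[
 \inner y{x^*}>\sigma_C(x^*)=\sum_k\sup_m|\inner{x^k_m}{x^*}|.
\]
For $n\geq I$ put $x_n^*:=x^*-\sum_{k<I}2^{-k}\inner{x^*}{\nu_k}g^k_n$.
Then $Ax_n^*=0$, and each $\inner{x^k_m}{x_n^*}$ is either
$\inner{x^k_m}{x^*}$ or $0$. As $\inner y{x_n^*}\to\inner y{x^*}$, we
have $\inner y{x_n^*}>\sigma_C(x_n^*)$ for some $n$. The bound
$f(0,tx_n^*)\leq t\sigma_C(x_n^*)+5$, valid for all $t>0$, now gives
$\J f(y,\cdot)\equiv\infty$. Thus $f$ satisfies~\eqref{eq:H}. Since
$\J^2f\geq h>\pi$, Lemma~\ref{lm:basic} shows that $T_f=\emptyset$.

By the bipolar theorem,
$\mathrm D(\sigma_S)=N:=A^*(\ell^1)=\{\sum a_k\nu_k\;|\;a\in\ell^1\}$.
Theorem~\ref{th:fen} gives $\PDD(f^*)=\PDD(h^*)+N$. The set $\PDD(h^*)$
is nonempty, and it lies in $\wcl C$ because
$h(0,\cdot)\leq\sigma_C+5$. An element of $\wcl C$ is a sequence in the
compact set $\{a\in\ell^1\;|\;|a_k|\leq2^{-k}\ \forall k\}$, each
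coordinate of which has bounded variation. It therefore converges in
$\ell^1$ to some $a$, and it differs from $\sum a_k\nu_k$ by an element
of $X$. Hence $Q(\PDD(f^*))=QN$. This subspace is closed, since
$\|Q\sum a_k\nu_k\|=\|a\|_1$.
\end{proof}

\end{document}
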